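\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fix}{\operatorname{\mathsf{Fix}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb S^1}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}

\title{A short proof of the trichotomy for subgroups of Thompson's $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matte Bon and Triestino showed that a finitely generated subgroup of Thompson's group $T$ with no copy of $\Z\wr\Z$ is virtually abelian or virtually free. We give a short proof, based on the stabilizer of a single dyadic point. It is self-contained apart from the Muller--Schupp theorem.

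\smallskip

{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 20F65, 37C85. Secondary 20F10, 37E10.}
\end{abstract}

\maketitle

\section{Introduction}

\emph{Thompson's group $T$} consists of the orientation-preserving piecewise-linear (PL) homeomorphisms of $\T=\R/\Z$ that preserve the set of dyadic points, have finitely many breaks, all dyadic, and have powers of $2$ as slopes; see Cannon, Floyd, and Parry \cite{CFP}. Belk and Moore asked whether $T$ contains the fundamental group of a closed hyperbolic surface, a special case of the same question for Thompson's group $V$ \cite[Question 7]{BMN}. Matte Bon and Triestino \cite{MBT} showed that it does not, as a consequence of the following result. The purpose of this note is to give a simpler proof of it.

\begin{introthm}[Matte Bon--Triestino]
Every finitely generated subgroup $G\le T$ satisfies at least one of the following:
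\begin{enumerate}
\item $G$ is virtually abelian;
\item $G$ is virtually free;
\item $\Z\wr\Z$ embeds in $G$.
\end{enumerate}
\end{introthm}

Call a group \emph{$\Z\wr\Z$-free} if $\Z\wr\Z$ does not embed in it. For such a group $G$, we look at a dyadic point which is fixed by some element with right slope different from $1$. If the stabilizer of this point is cyclic, then elements of $G$ are determined by their right germs there. A pushdown automaton can compute these germs, so $G$ is virtually free. If the stabilizer is not cyclic, we show that it is \emph{normal} (Proposition \ref{p.normal}), and it follows quickly that $G$ is virtually abelian.

\begin{rem}
The proof in \cite{MBT} has two cases, according to whether $G$ preserves a probability measure. If it does, the argument uses rotation numbers and Herman's PL version of Denjoy's theorem. If it does not, the Antonov--Margulis proximality theorem yields a free orbit in the minimal set. The Cayley graph is then shown to be a quasi-tree, using Thurston's piecewise projective model and results of Benjamini--Schramm--Tim\'ar and Hume--Mackay on separation profiles. None of these tools is needed here. In place of the theorem that groups quasi-isometric to trees are virtually free, we use its classical counterpart for context-free groups. From \cite{MBT} we keep the starting observation that point stabilizers are abelian, by a theorem of Guba and Sapir, whose short proof we include.
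\end{rem}

\begin{rem}
Dinamarca, Escayola, Kim, and Koberda \cite{DEKK} have obtained a related trichotomy for all finitely generated groups of orientation-preserving PL circle homeomorphisms. One of its cases consists of virtual surface groups, and they appeal to \cite{MBT} to rule this case out in $T$.
\end{rem}

\section{Germs at a dyadic point}

We identify $\T$ with $[0,1)$, and write $G_x$ for the stabilizer of a point $x$ in a subgroup $G\le T$. If $g\in T$ fixes $x$, let $\lambda_x(g)$ be the base $2$ logarithm of its right slope at $x$. Then $\lambda_x\colon G_x\to\Z$ is a homomorphism, whose kernel consists of the elements that are the identity on a right neighborhood of $x$.

The one substantial result that we use without proof is the following theorem of Muller and Schupp \cite{MS}, whose original accessibility hypothesis was removed by Dunwoody \cite{Dunwoody}.

\begin{thm}[Muller--Schupp]\label{t.MS}
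Let $S$ be a finite alphabet and $\pi\colon S^*\to Q$ a monoid homomorphism onto a group $Q$. If the language $\pi^{-1}(1)$ is context-free, that is, recognized by a pushdown automaton, then $Q$ is virtually free.
\end{thm}

As context-free languages are closed under reversal, we may let automata read their input from right to left.

\begin{prop}\label{p.germs}
Let $G\le T$ be finitely generated.
\begin{enumerate}
\item\label{i.injective} If $\lambda_0\colon G_0\to\Z$ is injective, then $G$ is virtually free.
\item\label{i.normal} If $G_0$ is normal in $G$, then $G/G_0$ is virtually free.
\end{enumerate}
\end{prop}

\begin{proof}
Write points of $[0,1)$ in binary, using expansions that do not end in $\one\one\one\cdots$. Given finite binary words $u$ and $v$, say that $g\in T$ \emph{replaces $u$ by $v$} if $g(0.u\xi)=0.v\xi$ for every such expansion $\xi$. By the definition of $T$, a given element replaces every sufficiently long word by some word.

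In particular, for large $k$, an element $g$ replaces $\zero^k$ by a word $v$. In the free group on the two letters $\zero$ and $\one$, set
\[
c(g)=v\,\zero^{-k}.
\]
This does not depend on $k$, since increasing $k$ by one appends a $\zero$ to $v$. We regard $c(g)$ as a reduced word. Reduction only deletes final zeros of $v$, so the expansion of $g(0)$ consists of the positive letters of $c(g)$, followed by zeros. Thus $g$ fixes $0$ exactly when the letter $\one$ does not occur in $c(g)$. Moreover, $g$ is the identity on a right neighborhood of $0$ exactly when $v=\zero^k$, that is, when $c(g)$ is empty.

Let $S$ be a finite symmetric generating set of $G$. Choose $m$ such that each $s\in S$ replaces each word $u$ of length $m$ by some word $u_s$. If $u$ is formed by the first $m$ digits of $g(0)$, then
\begin{equation}\label{eq.update}
c(sg)=u_s\,u^{-1}\,c(g).
\end{equation}
Indeed, for large $k$ the element $g$ replaces $\zero^k$ by a word of the form $uw$, and then $sg$ replaces $\zero^k$ by $u_sw$.

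Now consider an automaton which starts with an empty stack, reads a word of $S^*$ from right to left, and keeps $c(g)$ on its stack, leftmost letter on top, where $g$ is the product of the letters read so far. The top $m$ letters of the stack (or all of them, if there are fewer) determine $u$, and the update \eqref{eq.update} only rewrites a bounded number of letters at the top. So this is a pushdown automaton. At the end of the input it can test whether the stack is empty, or alternatively unload the stack and test whether $\one$ occurs. Hence the words representing elements of $\ker\lambda_0$ form a context-free language, and so do those representing elements of $G_0$. Apply Theorem \ref{t.MS}, with $Q=G$ in case \eqref{i.injective} and with $Q=G/G_0$ in case \eqref{i.normal}.
\end{proof}

\begin{rem}
This proposition is a variation on known arguments. Lehnert and Schweitzer \cite{LS} simulated prefix replacements on a stack, and Bennett and Bleak \cite{BB} combined this with Theorem \ref{t.MS} to treat subgroups of $V$ admitting an open set with pairwise disjoint translates. The fact that membership in $G_0$ is context-free is one direction of a theorem of Jaspars \cite[Theorem 1]{Jaspars}; see also the independent work of Bodart, D'Angeli, Perego, and Rodaro \cite{BDPR}. Recording a prefix replacement as an element of a free group is a standard device in the study of Cuntz algebras \cite{QR}. Finally, a cocycle that does not vanish on a cyclic stabilizer is also used in \cite[\S 2.3]{DEKK} to recover the Cayley graph from a non-free orbit, there in order to count ends.
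\end{rem}

\section{Stabilizers in $\Z\wr\Z$-free subgroups}

For $g\in T$, let $B(g)$ be the boundary in $\T$ of the fixed point set $\fix(g)$. Since $g$ is PL, the set $B(g)$ is finite. It is non-empty if $g$ is non-trivial and has a fixed point, and it contains every fixed point $x$ with $\lambda_x(g)\ne0$. We begin with a standard observation.

\begin{lem}\label{l.boundary}
If $f,g\in T$ commute and $f$ has a fixed point, then $f$ fixes $B(g)$ pointwise.
\end{lem}

\begin{proof}
The map $f$ permutes the finite set $B(g)$. Once the circle is cut at a fixed point of $f$, this permutation is increasing, hence trivial.
\end{proof}

All our wreath products will come from the next lemma.

\begin{lem}\label{l.wreath}
Let $g,h\in T$, and let $p$ be a fixed point of $g$ with $\lambda_p(g)\neq0$. Suppose that the conjugates $g_n=h^ngh^{-n}$, $n\in\Z$, commute with each other, and that the points $p_n=h^n(p)$ are distinct. Then $\langle g,h\rangle\cong\Z\wr\Z$.
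\end{lem}

\begin{proof}
Let $W$ be the abelian group generated by the $g_n$. As $p_n\in B(g_n)$, Lemma \ref{l.boundary} shows that $W$ fixes every $p_n$. We thus have a homomorphism
\[
P\colon W\to\Z[t,t^{-1}],\qquad P(a)=\sum_{n\in\Z}\lambda_{p_n}(a)\,t^n,
\]
the sum being finite because $B(a)$ is. We have $P(g)\ne0$, and $P(g_n)=t^nP(g)$ by the chain rule. These Laurent polynomials are linearly independent, so $W$ is free abelian with basis $(g_n)$. Conjugation by $h$ shifts this basis. In particular $h^n\notin W$ for $n\ne0$, and $\langle g,h\rangle=W\rtimes\langle h\rangle\cong\Z\wr\Z$.
\end{proof}

The following result is due to Guba and Sapir \cite{GS}, and the argument goes back to Brin and Squier \cite{BS}. We recall it for completeness.

\begin{thm}[Guba--Sapir]\label{t.GS}
If $G\le T$ is $\Z\wr\Z$-free, then $G_x$ is abelian for every $x\in\T$.
\end{thm}

\begin{proof}
Suppose that two elements of $G_x$ generate a non-abelian group $H$, and cut the circle at $x$. The points not fixed by all of $H$ form finitely many disjoint $H$-invariant open intervals $J_i$. Elements of $[H,H]$ have slope $1$ at the endpoints of the $J_i$, so they are the identity near these endpoints. Choose a non-trivial $g\in[H,H]$ acting non-trivially on as few of the $J_i$ as possible, and let $J$ be one on which it does. Let $[p,q]\subset J$ be the smallest closed interval containing $J\smallsetminus\fix(g)$. Then $g(p)=p$ and $\lambda_p(g)\ne0$.

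The supremum of the orbit $H\cdot p$ is fixed by $H$, so it is the right endpoint of $J$. Hence $h(p)>q$ for some $h\in H$, and the intervals $h^n([p,q])$, $n\in\Z$, are pairwise disjoint. The commutator $[g,h^ngh^{-n}]$ therefore acts trivially on $J$, as well as on every $J_i$ where $g$ does. By the choice of $g$, it is trivial. Lemma \ref{l.wreath} now gives a copy of $\Z\wr\Z$ in $G$, a contradiction.
\end{proof}

We come to the main point of the note.

\begin{prop}\label{p.normal}
Let $G\le T$ be $\Z\wr\Z$-free. Suppose that $G_0$ is not cyclic and contains an element $g$ with $\lambda_0(g)\neq0$. Then $G_0$ is the set of all elements of $G$ that have a fixed point. In particular, $G_0$ is normal in $G$.
\end{prop}

\begin{proof}
Theorem \ref{t.GS} and Lemma \ref{l.boundary} together say that
\begin{equation}\label{eq.share}
\text{if $f,a\in G$ have a common fixed point, then $f$ fixes $B(a)$ pointwise.}\tag{$\star$}
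\end{equation}
Let $f\in G$ fix a point $x\in[0,1)$, and let $y$ be the largest point of $[0,x]$ fixed by all of $G_0$. As $G_0$ is not cyclic, the homomorphism $\lambda_y\colon G_0\to\Z$ is not injective. So some non-trivial $a\in G_0$ is the identity on a right neighborhood of $y$. By \eqref{eq.share}, the points of $B(a)$ are fixed by all of $G_0$, so none of them lies in $(y,x]$. It follows that $a$ is the identity on $[y,x]$.

Thus $f$ and $a$ both fix $x$. By \eqref{eq.share}, $f$ fixes the non-empty set $B(a)$ pointwise, and so does $g\in G_0$. Hence $f$ and $g$ have a common fixed point. By \eqref{eq.share} once more, $f$ fixes the point $0\in B(g)$.
\end{proof}

\section{Proof of the main theorem}

Suppose that $G\le T$ is finitely generated, $\Z\wr\Z$-free, and not virtually free. We show that it is virtually abelian.

By Proposition \ref{p.germs}\eqref{i.injective}, some non-trivial $g\in G$ is the identity on a right neighborhood of $0$. Let $b\in(0,1)$ be maximal such that $g$ is the identity on $[0,b]$. Then $\lambda_b(g)\ne0$, so $b$ is a break of $g$ and is dyadic. The rotation taking $b$ to $0$ belongs to $T$. After conjugating $G$ and $g$ by it, we may assume that $g\in G_0$ and $\lambda_0(g)\neq0$.

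The homomorphism $\lambda_0\colon G_0\to\Z$ is now non-zero, and it is not injective, again by Proposition \ref{p.germs}\eqref{i.injective}. So $G_0$ is not cyclic. It is therefore normal by Proposition \ref{p.normal}, and it is abelian by Theorem \ref{t.GS}.

By Proposition \ref{p.germs}\eqref{i.normal}, the quotient $G/G_0$ is virtually free. If it were infinite, it would contain an element $hG_0$ of infinite order. The points $h^n(0)$ would then be distinct, and the conjugates $h^ngh^{-n}\in G_0$ would commute, so Lemma \ref{l.wreath} would give $\langle g,h\rangle\cong\Z\wr\Z$. Hence the abelian subgroup $G_0$ has finite index in $G$.\qed

\end{document}
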